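\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\term}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\mltt}{\term{MLTT}}
\newcommand{\UIP}{\term{UIP}}
\newcommand{\Fact}{\term{Fact}}
\newcommand{\Ex}{\term{Ex}}
\newcommand{\refl}{\term{refl}}
\newcommand{\ap}{\term{ap}}
\newcommand{\id}{\term{id}}
\newcommand{\ev}{\term{ev}}
\newcommand{\wconst}{\term{wconst}}
\newcommand{\inl}{\term{inl}}
\newcommand{\inr}{\term{inr}}
\newcommand{\inj}{\term{in}}
\newcommand{\glue}{\term{glue}}
\newcommand{\U}{\term{U}}
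\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\tr}[1]{\lVert #1\rVert}
\newcommand{\defeq}{\triangleq}

\title{Weakly Constant Functions Factor Only into Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines when weakly constant functions factor through the propositional truncation of their domain.
A function is weakly constant if any two of its values are equal.
Such functions are known to factor when their codomain is a set, and Shulman showed that a general factorisation principle contradicts univalence.
Kraus, Escard\'o, Coquand and Altenkirch asked whether that principle implies uniqueness of identity proofs ($\UIP$).
We show that it does, in intensional Martin-L\"of type theory with no further axioms: any type into which all weakly constant functions factor is a set.
With function extensionality and joins we extend this to a characterisation of $n$-types for every $n$.
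We also consider the weaker principle that asks for some function out of the truncation, with no equation.
This implies $\UIP$ under function extensionality.
We give a model in families of chain complexes which shows that, without function extensionality, it does not.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Propositional truncation is the means by which type theory says that a type has an element without saying which.
The truncation $\tr{X}$ of a type $X$ is a proposition, it receives a map $|{-}|:X\to\tr{X}$, and it may be eliminated into other propositions.
To define a function from $\tr{X}$ into a type $Y$ that is not a proposition, one usually defines $f:X\to Y$ and shows that the result does not depend on the input, by giving an element of
\[
  \wconst f \;\defeq\; \prod_{x,x':X} f\,x=f\,x'.
\]
Such an $f$ is called \emph{weakly constant}.
We then hope that $f$ \emph{factors}, meaning that there is $g:\tr{X}\to Y$ with $g\,|x|=f\,x$ for all $x$.
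This method is in everyday use in univalent mathematics; see de Jong et al.~\cite{deJong} for a recent example.

Kraus et al.~\cite{KECA:TLCA,KECA}, building on Hedberg's theorem~\cite{Hedberg}, studied when the hope is justified.
They showed that $f$ factors if $Y$ is a set, if $f$ is an endofunction, or if $X$ is a sum of two propositions.
Kraus~\cite{Kraus} showed that for general $Y$ it suffices to supplement weak constancy with an infinite tower of coherence conditions, of which finitely many are needed if $Y$ is an $n$-type.
In the other direction, Shulman~\cite{Shulman} used the univalence axiom to refute the principle that all weakly constant functions factor.

Shulman's result leaves open what the principle amounts to in a theory without univalence.
It follows from uniqueness of identity proofs ($\UIP$), which says that every type is a set.
At the end of their paper Kraus et al.~\cite{KECA} ask whether, conversely, it implies $\UIP$.
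The difficulty is that a proof must start from an arbitrary loop in an arbitrary type.
It cannot choose a convenient non-trivial type, as one can with univalence, and in the theory of Kraus et al.\ it cannot even use function extensionality to build new loops from old.
We recall this theory in Section~\ref{sec:background}.

In Section~\ref{sec:sets} we answer the question positively.
The result holds one type at a time: if all weakly constant functions into $A$ factor, then $A$ is a set.
The proof uses no axioms.
It rests on the observation that `the value shared by two of three given points' is a weakly constant function of the evidence that two of them agree.
Factoring this function gives a partial \emph{majority operation} on $A$, and we adapt an argument from topological algebra~\cite{Taylor} to show that such an operation makes every loop trivial.

The same section gives two extensions, both using function extensionality.
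First, the equation $g\,|x|=f\,x$ can be dropped: if every weakly constant $X\to Y$ yields \emph{some} function $\tr{X}\to Y$, then $\UIP$ holds.
Second, the phenomenon recurs in each dimension: a type is an $n$-type exactly when all functions into it that are constant with $n+1$ levels of coherence factor.

In Section~\ref{sec:semantics} we show that the first extension really needs function extensionality.
We construct a model in which contexts are families of chain complexes.
It validates the principle without the equation, and has a type that is not an $n$-type for any $n$.

\section{Weak Constancy}
\label{sec:background}

We fix here the type theory and the principles under study; more detail can be found in Kraus et al.~\cite{KECA} and the HoTT book~\cite{hottbook}.

By $\mltt$ we mean intensional Martin-L\"of type theory with $\Pi$-types (with $\eta$), $\Sigma$-types, identity types, binary sums, the types $\mathbf{0}$, $\mathbf{1}$ and $\mathbb{N}$, and a hierarchy of universes closed under these.
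Universes are \`a la Tarski, with decoding left implicit.
The types quantified over in a statement range over one arbitrary universe $\U$.
We write $x=y$ for the identity type, $p\cdot q$ and $p^{-1}$ for composition and inversion of paths, and $h\sim h'$ for the type $\prod_x h\,x=h'\,x$ of homotopies.
Function extensionality is assumed only where we say so, and univalence is used only in one example.

A type is a \emph{proposition}, or $(-1)$-type, if any two of its elements are equal.
It is an $(n+1)$-type if its identity types are $n$-types, and a \emph{set} if it is a $0$-type.
We use the following facts, which need no axioms~\cite[Chapters 2, 3 and 7]{hottbook}.
Propositions are sets.
A type is a set if all its loops equal $\refl$.
If $P$ is a family of propositions, then elements of $\sum_x P\,x$ with equal first components are equal.
Finally, a homotopy $H:h\sim h'$ is natural: for $p:x=x'$ we have
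\begin{equation}\label{eq:nat}
  H\,x\cdot\ap_{h'}\,p \;=\; \ap_h\,p\cdot H\,x'.
\end{equation}
Hence, for a loop $p$, if $h$ is homotopic to a constant function then $\ap_h\,p=\refl$, and if $h$ is homotopic to the identity then $\ap_h\,p=\refl$ implies $p=\refl$.

Following Kraus et al., \emph{truncation} is given by constants, with no computation rule.
These provide a type $\tr{X}:\U$ for each $X:\U$, a map $|{-}|:X\to\tr{X}$, a proof that $\tr{X}$ is a proposition, and a function $(X\to P)\to\tr{X}\to P$ for each proposition $P$.

\begin{definition}
  A function $f:X\to Y$ \emph{factors through a proposition} if we have a proposition $P$, maps $i:X\to P$ and $g:P\to Y$, and a homotopy $g\circ i\sim f$.
  It \emph{factors} if we have this with $\tr{X}$ for $P$ and $|{-}|$ for $i$.
\end{definition}

The first notion makes sense without truncation.
When truncation is present the two are logically equivalent, as $i$ extends to $\tr{X}\to P$.
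The two principles that we consider are
\begin{align*}
  \Fact &\;\defeq\; \prod_{X,Y:\U}\ \prod_{f:X\to Y}\ \wconst f\to (f\text{ factors}),\\
  \Ex &\;\defeq\; \prod_{X,Y:\U}\ \prod_{f:X\to Y}\ \wconst f\to \tr{X}\to Y .
\end{align*}
Clearly $\Fact$ implies $\Ex$.
As always in type theory, a hypothesis of the form `every weakly constant function factors' is a dependent function, which we may apply in any context.

We will need the following form of Hedberg's argument~\cite{Hedberg,KECA}.
A function $k$ is \emph{left-cancellable} if $k\,p=k\,q$ implies $p=q$.

\begin{lemma}\label{lem:hedberg}
  Let $a:A$.
  \begin{enumerate}
  \item Given $k_b:(a=b)\to(a=b)$ for all $b:A$, each $k_b$ is left-cancellable.
  \item Given $s_b:\tr{a=b}\to(a=b)$ for all $b:A$, each type $a=b$ is a proposition.
  \end{enumerate}
\end{lemma}
\begin{proof}
  By path induction $k_b\,p=k_a\,\refl\cdot p$, which gives the first claim.
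  For the second, $k_b\,p\defeq s_b\,|p|$ is both weakly constant and left-cancellable.
\end{proof}

\section{Factorisation and Truncation Levels}
\label{sec:sets}

This section contains our results inside type theory.
Section~\ref{sec:majority} answers the question of Kraus et al.
Sections~\ref{sec:noeq} and~\ref{sec:higher} give the two extensions, and may be read independently of it and of each other.

\subsection{Majority Operations}
\label{sec:majority}

A majority operation is a ternary operation which returns $x$ whenever at least two of its arguments are $x$.
We fix one argument $a$, and require the operation to be defined only on a subtype of $A\times A$ which contains the pairs $(x,a)$, $(a,x)$ and $(x,x)$.

\begin{lemma}[Partial majority operations]\label{lem:majority}
  Let $a:A$.
  Suppose that for all $x,y:A$ we have a proposition $P(x,y)$ and a map $g_{x,y}:P(x,y)\to A$.
  Suppose also that for all $x:A$ we have
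  \[
    s_1\,x:P(x,a),\qquad s_2\,x:P(a,x),\qquad s_3\,x:P(x,x),
  \]
  together with paths
  \[
    g_{x,a}(s_1\,x)=a,\qquad g_{a,x}(s_2\,x)=a,\qquad g_{x,x}(s_3\,x)=x.
  \]
  Then every $p:a=a$ is equal to $\refl$.
\end{lemma}
\begin{proof}
  We omit the subscripts of $g$.
  For $p:x=x'$, $q:y=y'$, $w:P(x,y)$ and $w':P(x',y')$ we define
  \[
    G(p,q,w,w')\;:\;g\,w=g\,w'
  \]
  by induction on $p$ and $q$.
  When both are $\refl$ we take $\ap_g(h(w,w'))$, where $h$ is the proof that $P(x,y)$ is a proposition.

  As $P(x,y)$ is a set, we have $h(w,w)=\refl$ and $h(w,w'')=h(w,w')\cdot h(w',w'')$.
  The second equation and induction on all four paths give
  \begin{equation}\label{eq:Gcomp}
    G(p\cdot p',\,q\cdot q',\,w,\,w'')\;=\;G(p,q,w,w')\cdot G(p',q',w',w'').
  \end{equation}
  The first equation and induction on $r:t=t'$ give, for any $u,v:A\to A$ and $s:\prod_t P(u\,t,v\,t)$,
  \begin{equation}\label{eq:Gap}
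    G(\ap_u\,r,\,\ap_v\,r,\,s\,t,\,s\,t')\;=\;\ap_{\lambda t.g(s\,t)}\,r .
  \end{equation}

  Now let $p:a=a$.
  Apply \eqref{eq:Gap} to $s_1$, $s_2$ and $s_3$, with $u$ and $v$ each the identity or constant at $a$.
  The functions $\lambda t.g(s_1\,t)$ and $\lambda t.g(s_2\,t)$ are homotopic to constants, so
  \begin{align*}
    G(p,\refl,s_1\,a,s_1\,a)&=\refl,\\
    G(\refl,p,s_2\,a,s_2\,a)&=\refl,\\
    G(p,p,s_3\,a,s_3\,a)&=\ap_{\lambda t.g(s_3\,t)}\,p .
  \end{align*}
  Put $w\defeq s_3\,a$.
  Since $P(a,a)$ is a proposition, the first two statements may be transported along $s_1\,a=w$ and $s_2\,a=w$.
  Then by \eqref{eq:Gcomp}
  \[
    \ap_{\lambda t.g(s_3\,t)}\,p\;=\;G(p\cdot\refl,\,\refl\cdot p,\,w,\,w)\;=\;G(p,\refl,w,w)\cdot G(\refl,p,w,w)\;=\;\refl .
  \]
  But $\lambda t.g(s_3\,t)$ is homotopic to the identity, so $p=\refl$.
\end{proof}

\begin{theorem}\label{thm:main}
  In $\mltt$, if every weakly constant function into $A$ factors through a proposition, then $A$ is a set.
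\end{theorem}
\begin{proof}
  Let $a:A$.
  For $x,y:A$ we define a type and a function $f_{x,y}:X(x,y)\to A$ by
  \begin{gather*}
    X(x,y)\;\defeq\;(y=a)+(x=a)+(x=y),\\
    f_{x,y}(\inj_1\,q)\defeq a,\qquad f_{x,y}(\inj_2\,p)\defeq a,\qquad f_{x,y}(\inj_3\,r)\defeq x .
  \end{gather*}
  We check that $f_{x,y}$ is weakly constant, by cases on two arguments.
  \begin{itemize}
  \item If both or neither lie in the third summand, we use $\refl$.
  \item For $\inj_3\,r$ and $\inj_1\,q$ we use $r\cdot q:x=a$.
  \item For $\inj_3\,r$ and $\inj_2\,p$ we use $p:x=a$.
  \item In the two remaining cases we use the inverses of these paths.
  \end{itemize}
  The hypothesis therefore gives, for all $x$ and $y$, a proposition $P(x,y)$, maps $i_{x,y}:X(x,y)\to P(x,y)$ and $g_{x,y}:P(x,y)\to A$, and a homotopy $g_{x,y}\circ i_{x,y}\sim f_{x,y}$.
  Put
  \[
    s_1\,x\defeq i_{x,a}(\inj_1\,\refl),\qquad s_2\,x\defeq i_{a,x}(\inj_2\,\refl),\qquad s_3\,x\defeq i_{x,x}(\inj_3\,\refl).
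  \]
  The homotopies provide the three families of paths required by Lemma~\ref{lem:majority}.
  Hence every loop at $a$ equals $\refl$, and $a$ was arbitrary.
\end{proof}

\begin{corollary}\label{cor:main}
  In $\mltt$ with truncation, a type is a set if and only if every weakly constant function into it factors.
  In particular $\Fact$ is logically equivalent to $\UIP$.
\end{corollary}
\begin{proof}
  One direction is Theorem~\ref{thm:main}.
  The other is due to Kraus et al.~\cite{KECA}: if $Y$ is a set and $f:X\to Y$ is weakly constant, then $\sum_y\tr{\sum_x f\,x=y}$ is a proposition, and $f$ factors through it.
\end{proof}

\subsection{Factorisation without the Equation}
\label{sec:noeq}

The proof above depends on the equation $g\,|x|=f\,x$, which $\Ex$ does not supply.
With function extensionality we can recover enough of it by applying $\Ex$ to a subtype of a function space.
Write
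\[
  K(X,B)\;\defeq\;\sum_{f:X\to B}\wconst f ,
\]
and for $\xi:X$ let $\ev_\xi:K(X,B)\to B$ send $(f,c)$ to $f\,\xi$.

\begin{lemma}\label{lem:phi}
  Assume function extensionality and $\Ex$.
  For all types $X,B$ and $z:\tr{X}$ we have a function $\varphi_{X,z}:K(X,B)\to B$ and an element of $\tr{\sum_\xi\varphi_{X,z}=\ev_\xi}$.
\end{lemma}
\begin{proof}
  We have $\ev_\xi=\ev_{\xi'}$, by extensionality applied to $\lambda(f,c).\,c\,\xi\,\xi'$.
  So $\xi\mapsto(\ev_\xi,|(\xi,\refl)|)$ is a weakly constant function from $X$ to $\sum_\varphi\tr{\sum_\xi\varphi=\ev_\xi}$, and we apply $\Ex$ to it.
\end{proof}

The next lemma exploits the fact that $\varphi$, like any dependent function, respects paths in its parameters.

\begin{lemma}\label{lem:split}
  Assume function extensionality and $\Ex$.
  For every type $B$ and $m:B\to B$ we have a function $\tr{\id\sim m}\to(\id\sim m)$.
\end{lemma}
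\begin{proof}
  Let $S\defeq(\id\sim m)$ and assume $\tr{S}$.
  For $\kappa:S\to S\to B\to B$ define
  \[
    X(\kappa)\;\defeq\;S\times\prod_{s,s':S}\ \prod_{y:B}\ y=\kappa\,s\,s'\,y .
  \]
  A path $\ell:\kappa=\kappa'$ has components $\ell_{s,s',y}:\kappa\,s\,s'\,y=\kappa'\,s\,s'\,y$.
  It induces $\theta_\ell:X(\kappa)\to X(\kappa')$ by
  \[
    \theta_\ell(s,t)\;\defeq\;(s,\ \lambda s_1,s_2,y.\ t\,s_1\,s_2\,y\cdot\ell_{s_1,s_2,y}),
  \]
  and hence, by precomposition, a map $\theta_\ell^*:K(X(\kappa'),B)\to K(X(\kappa),B)$.
  For all $z:\tr{X(\kappa)}$, $z':\tr{X(\kappa')}$ and $D:K(X(\kappa'),B)$ we have
  \begin{equation}\label{eq:inv}
    \varphi_{X(\kappa),z}(\theta_\ell^*D)\;=\;\varphi_{X(\kappa'),z'}(D).
  \end{equation}
  This is proved by induction on $\ell$, as $\theta_\refl=\id$ by extensionality, and then $z=z'$.

  Let $\kappa_0\defeq\lambda s,s',y.\,y$ and $X_0\defeq X(\kappa_0)$.
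  From $\tr{S}$ we obtain $z_0:\tr{X_0}$, taking $t$ to be constantly $\refl$.
  We write $\varphi$ for $\varphi_{X_0,z_0}$.
  For $y:B$ define $D_y:K(X_0,B)$ and $\psi:B\to B$ by
  \[
    D_y\;\defeq\;\bigl(\lambda\xi.\,y,\ \ \lambda(s,t),(s',t').\ t\,s\,s'\,y\bigr),
    \qquad
    \psi\,y\;\defeq\;\varphi(D_y).
  \]
  If $\varphi=\ev_\xi$ then $\psi\sim\id$.
  Being an equivalence is a proposition, so by Lemma~\ref{lem:phi} the map $\psi$ is an equivalence.

  By extensionality there is a loop $\ell:\kappa_0=\kappa_0$ with $\ell_{s,s',y}=s\,y\cdot(s'\,y)^{-1}$.
  We claim that $\theta_\ell^*D_y=D_{m\,y}$.
  By extensionality, to identify $(f,c)$ with $(f',c')$ in $K(X_0,B)$ it suffices to give $H:f\sim f'$ such that $c\,\xi\,\xi'\cdot H\,\xi'=H\,\xi\cdot c'\,\xi\,\xi'$ for all $\xi,\xi'$.
  We take $H(s,t)\defeq s\,y$.
  At $\xi=(s,t)$ and $\xi'=(s',t')$ the required equation is
  \[
    t\,s\,s'\,y\cdot s\,y\cdot(s'\,y)^{-1}\cdot s'\,y\;=\;s\,y\cdot t\,s\,s'\,(m\,y).
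  \]
  After cancellation this is \eqref{eq:nat} for the homotopy $t\,s\,s':\id\sim\id$ and the path $s\,y:y=m\,y$.

  By \eqref{eq:inv} and the claim, $\psi\,y=\varphi(\theta_\ell^*D_y)=\psi(m\,y)$.
  As $\psi$ is an equivalence we obtain $y=m\,y$ for every $y$, which is an element of $S$.
\end{proof}

\begin{theorem}\label{thm:ex}
  In $\mltt$ with truncation and function extensionality, $\Ex$ implies $\UIP$.
\end{theorem}
\begin{proof}
  By extensionality $\id\sim m$ is equivalent to $\id=m$.
  So Lemma~\ref{lem:split} and Lemma~\ref{lem:hedberg}(2), applied to the type $B\to B$, show that $\prod_{y:B}y=y$ is a proposition for every $B$.

  Given a type $A$, take $B\defeq\sum_{x:A}x=x$.
  For $(x,p):B$, the transport of $p$ along $p$ in the family $\lambda x.\,x=x$ is $p^{-1}\cdot p\cdot p$, which equals $p$.
  Hence we have $H:\prod_{y:B}y=y$ with $\ap_{\pi_1}(H(x,p))=p$.
  But $H=\lambda y.\refl$, and so $p=\refl$.
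\end{proof}

\subsection{Higher Constancy}
\label{sec:higher}

In this subsection we assume truncation, function extensionality, and \emph{joins}.
The join $X*X'$ has constructors $\inl:X\to X*X'$, $\inr:X'\to X*X'$ and $\glue:\prod_{x,x'}\inl\,x=\inr\,x'$.
We need only its recursion principle, with propositional computation on points.
Following Rijke~\cite{Rijke}, we approximate $\tr{X}$ by join powers:
\[
  J_0X\defeq X,\qquad J_{k+1}X\defeq J_kX*X,\qquad\qquad \iota_0\defeq\id,\qquad\iota_{k+1}\defeq\inr .
\]
By recursion, a map $h:X\to X'$ induces maps $J_kh:J_kX\to J_kX'$.

\begin{definition}
  A function $f:X\to Y$ is \emph{$k$-constant} if we have $u:J_kX\to Y$ with $u\circ\iota_k\sim f$.
\end{definition}

Every function is $0$-constant, and a function is $1$-constant if and only if it is weakly constant.
For a function $D:Z\to Y$ we write $Y/D\defeq\sum_{w:Y}\prod_{j:Z}w=D\,j$.
We also write
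\[
  \Ex_k(Y)\;\defeq\;\prod_{X:\U}\ (J_kX\to Y)\to\tr{X}\to Y .
\]
The following lemma trades one level of constancy for one level of paths.

\begin{lemma}\label{lem:step}
  Given $\varepsilon:\Ex_{k+1}(Y)$, a type $X$ and $z:\tr{X}$, we can construct $m:Y\to Y$ with these properties.
  \begin{enumerate}
  \item For all $y,y':Y$, any function $J_kX\to(y=y')$ gives a path $m\,y=m\,y'$.
  \item If $\varepsilon\,X'\,u\,|\xi|=u(\inr\,\xi)$ for all $X'$, $u$ and $\xi$, then $m$ is an equivalence.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For $D:J_kX\to Y$ let $X_D\defeq X\times Y/D$.
  Define $u_D:J_kX_D*X_D\to Y$ by recursion, with
  \[
    \inl\,j\mapsto D(J_k\pi_1\,j),\qquad
    \inr(x,(w,e))\mapsto w,\qquad
    \glue\,j\,(x,(w,e))\mapsto\bigl(e(J_k\pi_1\,j)\bigr)^{-1}.
  \]
  This gives a function
  \[
    \nu:\Bigl(\sum_{D}\tr{X_D}\Bigr)\to Y,\qquad\nu(D,\zeta)\defeq\varepsilon\,X_D\,u_D\,\zeta .
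  \]
  For $y:Y$ let $D_y\defeq\lambda j.\,y$ and $t_y\defeq(y,\lambda j.\refl):Y/D_y$.
  The map $x\mapsto(x,t_y)$ takes $z$ to some $\zeta_y:\tr{X_{D_y}}$, and we put $m\,y\defeq\nu(D_y,\zeta_y)$.

  A function $J_kX\to(y=y')$ gives $D_y=D_{y'}$ by extensionality.
  So $(D_y,\zeta_y)=(D_{y'},\zeta_{y'})$, and the first property follows.
  The conclusion of the second is a proposition, so we may assume given $x:X$.
  Then $\zeta_y=|(x,t_y)|$, and so $m\,y=u_{D_y}(\inr(x,t_y))=y$ for all $y$.
\end{proof}

\begin{theorem}\label{thm:higher}
  For $n\geq0$ and any type $Y$, the following are logically equivalent:
  \begin{enumerate}
  \item $Y$ is an $n$-type;
  \item every $(n+1)$-constant function into $Y$ factors;
  \item $\Ex_n(y=y')$ holds for all $y,y':Y$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  We show that (1) implies (2) for all $n\geq-1$ and all $Y$, by induction on $n$.
  The case $n=-1$ is the recursion principle of truncation.
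  Let $n\geq0$ and $u:J_nX*X\to Y$, and put $f\defeq u\circ\inr$.
  To factor $f$ it suffices to give a function $\tr{X}\to Y/f$, so assume $\tr{X}$.

  Then $Y/f$ is an $(n-1)$-type.
  Indeed this is a proposition, so we may assume given $x_0:X$.
  The maps
  \[
    (w,e)\mapsto\lambda x.\,(e\,x_0)^{-1}\cdot e\,x,\qquad e'\mapsto(f\,x_0,e')
  \]
  exhibit $Y/f$ as a retract of the $(n-1)$-type $\prod_x f\,x_0=f\,x$; the round trip is identified with $(w,e)$ using the path $e\,x_0$.
  Now $j\mapsto(u(\inl\,j),\,\lambda x.\,\ap_u(\glue\,j\,x))$ is a function $J_nX\to Y/f$.
  Its composite with $\iota_n$ is $n$-constant, so factors by the induction hypothesis, and we obtain an element of $Y/f$.

  Next assume (2).
  Factoring the functions $u\circ\inr$ gives $\varepsilon:\Ex_{n+1}(Y)$ which satisfies the hypothesis of Lemma~\ref{lem:step}(2).
  Given $X$, $z:\tr{X}$ and a function $J_nX\to(y=y')$, that lemma yields an equivalence $m$ with $m\,y=m\,y'$.
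  Hence $y=y'$, which proves (3).

  Finally we show that (3) implies (1) for all $Y$, by induction on $n$.
  For $n=0$, applying $\Ex_0(y=y')$ to the identity function gives $\tr{y=y'}\to(y=y')$, and Lemma~\ref{lem:hedberg}(2) applies.
  Now suppose that $\Ex_{n+1}(a=b)$ holds for all $a,b:Y$.
  Fix $a$, $X$ and $z:\tr{X}$.
  Lemma~\ref{lem:step} gives $m_b:(a=b)\to(a=b)$ for all $b$, and these maps are left-cancellable by Lemma~\ref{lem:hedberg}(1).
  So for $p,q:a=b$, any function $J_nX\to(p=q)$ gives $m_b\,p=m_b\,q$, and then $p=q$.
  Thus each type $a=b$ satisfies (3) for $n$, and is an $n$-type by the induction hypothesis.
\end{proof}

For example, in homotopy type theory the sphere $S^k$, for $k\geq1$, is not a $(k-1)$-type~\cite[Section 8.6]{hottbook}.
So it is refutable there that all $k$-constant functions into $S^k$ factor.

\section{Semantics}
\label{sec:semantics}

We now show that Theorem~\ref{thm:ex} fails without function extensionality, by constructing a model of $\mltt$ with truncation that validates $\Ex$ and refutes $\UIP$.
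The model is a category with families~\cite{Dybjer}.
We work in ZFC with a sequence of Grothendieck universes $\mathfrak{U}_0\in\mathfrak{U}_1\in\cdots$.

A type will consist of a set of indices, with a chain complex at each index.
Paths live only in the complexes, so elements with different indices are never equal.
The index of a function records chain-level data on the nose, and so homotopic functions need not be equal.
On the other hand, linearity allows a weakly constant function to be corrected to one that does not depend on its argument.

Section~\ref{sec:cwf} defines contexts, types and terms.
Section~\ref{sec:formers} interprets the type formers.
Section~\ref{sec:principles} treats $\Ex$ and $\UIP$, and Section~\ref{sec:summary} collects the consequences.

\subsection{Families of Complexes}
\label{sec:cwf}

A \emph{complex} is a vector space $E$ over $\FF$ with a linear map $d:E\to E$ such that $dd=0$.
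There are no gradings or signs.
For a linear map $h$ between complexes put $\partial h\defeq dh+hd$.
Then $\partial(hk)=(\partial h)k+h(\partial k)$, and $h$ is a \emph{chain map} if $\partial h=0$.

For a chain map $\tau:E\to F$, let $E\oplus_\tau F$ be the space $E\oplus F$ with $d(v,w)\defeq(dv,\tau v+dw)$.
We write $[h,k]$ for a linear map out of this complex and $\langle h,k\rangle$ for a linear map into it.
Direct calculation gives
\begin{equation}\label{eq:calc}
  \partial[h,k]=[\partial h+k\tau,\ \partial k],\qquad\qquad
  \partial\langle h,k\rangle=\langle\partial h,\ \partial k+\tau h\rangle .
\end{equation}

\begin{itemize}
\item A \emph{context} $\Gamma$ is a set of indices with a complex $\Gamma_\gamma$ for each index $\gamma$.
  A morphism $\sigma:\Delta\to\Gamma$ is a function on indices with chain maps $\Delta_\delta\to\Gamma_{\sigma\delta}$.
  The empty context has one index and the zero complex.
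\item A \emph{type} $A$ over $\Gamma$ gives for each $\gamma$ a set of indices, and for each such index $a$ a complex $A_{\gamma,a}$ and a chain map $\tau_{\gamma,a}:\Gamma_\gamma\to A_{\gamma,a}$, called the \emph{twist}.
\item A \emph{term} of $A$ gives for each $\gamma$ a pair $(a,t)$, where $a$ is an index of $A$ over $\gamma$ and $t:\Gamma_\gamma\to A_{\gamma,a}$ is a linear map with $\partial t=\tau_{\gamma,a}$.
\item The \emph{extension} $\Gamma.A$ has indices $(\gamma,a)$ and complexes $\Gamma_\gamma\oplus_{\tau_{\gamma,a}}A_{\gamma,a}$.
\end{itemize}

Substitution reindexes, and precomposes twists and terms with the chain maps of $\sigma$; it is strictly functorial.
By \eqref{eq:calc}, $\langle\sigma,t\rangle$ is a chain map exactly when $\partial\sigma=0$ and $\partial t=\tau\sigma$.
So morphisms $\Delta\to\Gamma.A$ correspond naturally to pairs of a morphism $\sigma$ and a term of $A[\sigma]$, and we have a category with families.

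\subsection{Interpreting the Type Formers}
\label{sec:formers}

Every construction below is made separately at each index $\gamma$.
We therefore fix $\gamma$, drop it from the notation, and write $E$ for $\Gamma_\gamma$.

Let $A$ be a type over $\Gamma$, and $B$ a type over $\Gamma.A$.
The twist of $B$ at indices $a,b$ has the form $[\beta_{a,b},\rho_{a,b}]:E\oplus_{\tau_a}A_a\to B_{a,b}$.
By \eqref{eq:calc} it is a chain map exactly when
\begin{equation}\label{eq:family}
  \partial\rho_{a,b}=0,\qquad\partial\beta_{a,b}=\rho_{a,b}\tau_a .
\end{equation}
Likewise a term of $B$ gives for each $a$ an index $b_a$ and a linear map $[u_a,h_a]$ such that
\begin{equation}\label{eq:term}
  \partial h_a=\rho_{a,b_a},\qquad\partial u_a=\beta_{a,b_a}+h_a\tau_a .
\end{equation}
Substitution along $\sigma:\Delta\to\Gamma$ precomposes $\tau$, $\beta$ and $u$ with $\sigma$, and leaves $\rho$ and $h$ unchanged.
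From this one reads off that the sums and products below, with their bijections on terms, are strictly stable under substitution.

\subsubsection{Interpreting dependent sums}
The indices of $\Sigma AB$ are the pairs $(a,b)$.
The complex is $A_a\oplus_{\rho_{a,b}}B_{a,b}$, and the twist is $\langle\tau_a,\beta_{a,b}\rangle$, which is a chain map by \eqref{eq:calc} and \eqref{eq:family}.
A map $\langle s,t\rangle$ defines a term exactly when $\partial s=\tau_a$ and $\partial t=\beta_{a,b}+\rho_{a,b}s$.
This says that $(a,s)$ is a term of $A$, and that $(b,t)$ is a term of $B$ substituted along it.

\subsubsection{Interpreting dependent products}
An index of $\Pi AB$ is a family $(b_a,h_a)_a$, where $b_a$ is an index of $B$ over $a$ and $h_a:A_a\to B_{a,b_a}$ is linear with $\partial h_a=\rho_{a,b_a}$.
The complex is $\prod_aB_{a,b_a}$, and the twist has components $\beta_{a,b_a}+h_a\tau_a$.
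These are chain maps, as
\[
  \partial(\beta_{a,b_a}+h_a\tau_a)=\rho_{a,b_a}\tau_a+\rho_{a,b_a}\tau_a=0 .
\]
A term of $\Pi AB$ is an index together with maps $(u_a)_a$, and the conditions on these data are exactly \eqref{eq:term}.
So terms of $\Pi AB$ are in bijection with terms of $B$.
This interprets abstraction and application, with $\beta$ and $\eta$.

\subsubsection{Interpreting identity types}
Let $(a,s)$ and $(a',t)$ be terms of $A$.
Their identity type has one index if $a$ and $a'$ are the same, and none otherwise.
In the first case its complex is $A_a$ and its twist is $s+t$, a chain map since $\partial s=\partial t$.
Reflexivity is the zero map.

We interpret based path induction, from which the usual rule follows.
Fix a term $(a,s)$, and extend $\Gamma$ by a variable of type $A$ and a path from $(a,s)$ to it.
The resulting context has one index over $\gamma$, with complex
\[
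  E'=E\oplus A_a\oplus A_a,\qquad d(v,w,k)=(dv,\ \tau_av+dw,\ sv+w+dk).
\]
Define linear maps
\[
  r\,v\defeq(v,sv,0),\qquad\pi(v,w,k)\defeq v,\qquad H(v,w,k)\defeq(0,k,0).
\]
Here $r$ is the substitution of $(a,s)$ and reflexivity, and $\pi$ is the projection.
We have $\pi r=\id$ and $Hr=0$.
Moreover
\[
  (\partial H)(v,w,k)=(0,dk,k)+(0,\ sv+w+dk,\ 0)=(0,\ sv+w,\ k),
\]
so $\partial H=\id+r\pi$.

Let $C$ be a type over this context, with twists $\chi_c$, and let $(c,e)$ be a term of $C[r]$, so that $\partial e=\chi_cr$.
We interpret the eliminator by $(c,\ e\pi+\chi_cH)$.
This is a term, because
\[
  \partial(e\pi+\chi_cH)=\chi_cr\pi+\chi_c(\id+r\pi)=\chi_c .
\]
Precomposing with $r$ gives $e$, so the computation rule holds strictly.
A substitution $\sigma$ acts on $E'$ by $\sigma\oplus\id\oplus\id$, which commutes with $\pi$ and $H$.
Hence the eliminator is stable under substitution.

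\subsubsection{Interpreting base types and binary sums}
The types $\mathbf{0}$, $\mathbf{1}$ and $\mathbb{N}$ have the corresponding sets of indices, and zero complexes.
The type $A+B$ has the disjoint union of the indices of $A$ and $B$, each with its original complex and twist.

A term is given independently at each index of its context, so the eliminators may be defined by cases on indices.
For $\mathbb{N}$ we use recursion on the index $n$.
The value at $(\gamma,0)$ is that of the base case.
If the value at $(\gamma,n)$ is $(c,e)$, then the value at $(\gamma,n+1)$ is that of the step term at $(\gamma,n,c)$, precomposed with $\langle\id,e\rangle$.
The computation rules and stability under substitution hold by construction.

\subsubsection{Interpreting the universes}
Call a type \emph{$i$-small} if all its index sets and complexes lie in $\mathfrak{U}_i$.
The $i$-small types are closed under the constructions above.

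An index of $\U_i$ is a family of complexes $(F_a)_{a\in I}$ lying in $\mathfrak{U}_i$.
Its complex is $\prod_aF_a$ and its twist is zero.
A term of $\U_i$ is then such a family with a chain map $E\to\prod_aF_a$, which is the same thing as an $i$-small type.
This bijection is natural in $\Gamma$, and provides decoding and codes for all type formers.
The type $\U_i$ is itself $(i+1)$-small.

\subsubsection{Interpreting truncation}
The type $\tr{A}$ has one index if $A$ has some index, and none otherwise.
Its complex is zero.
This construction preserves smallness and is stable under substitution, so it defines a function on each universe.

A term of $A$ gives a term of $\tr{A}$.
Any two terms of $\tr{A}$ in the same context coincide, so reflexivity proves that $\tr{A}$ is a proposition.
It remains to interpret the recursion principle.
As every function into a proposition is weakly constant, this is a special case of $\Ex$, to which we now turn.

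\subsection{The Principles in the Model}
\label{sec:principles}

\begin{proposition}\label{prop:ex}
  The type $\Ex$ has a closed term in the model, for every universe.
\end{proposition}
\begin{proof}
  Suppose that in a context $\Gamma$ we have types $X$ and $Y$, and terms $f:X\to Y$, $c:\wconst f$ and $z:\tr{X}$.
  We construct a term of $Y$.
  This suffices, since we may take $\Gamma$ to be the context that declares these five variables, and then abstract.

  Fix an index $\gamma$.
  Because of $z$, the type $X$ has an index over $\gamma$, and we choose one, $x$.
  View $f$ as a term over $\Gamma.X$.
  The twist of the weakening of $Y$ is $[\tau_y,0]$, so by \eqref{eq:term} the value of $f$ at $(\gamma,x)$ is some $(y,[u,h])$ with
  \[
    \partial h=0,\qquad\partial u=\tau_y+h\tau_x .
  \]
  View $c$ as a term over $\Gamma.X.X$.
  At $(\gamma,x,x)$ it gives a linear map $k:E\oplus X_x\oplus X_x\to Y_y$ with
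  \[
    (\partial k)(v,w,w')=(uv+hw)+(uv+hw')=hw+hw' .
  \]
  The inclusion $j\,w\defeq(0,w,0)$ is a chain map, so $\partial(kj)=h$.
  Therefore
  \[
    \partial(u+kj\tau_x)=\tau_y+h\tau_x+h\tau_x=\tau_y ,
  \]
  and we take $(y,\ u+kj\tau_x)$ as the value of our term at $\gamma$.
\end{proof}

Let $O$ be the closed type with one index, whose complex is $\FF$ with $d=0$.

\begin{proposition}\label{prop:notset}
  For every $n\geq-1$, the statement that $O$ is not an $n$-type has a closed term in the model.
\end{proposition}
\begin{proof}
  Let $\Gamma_0$ be the empty context and $O_0\defeq O$.
  Let $\Gamma_{m+1}$ extend $\Gamma_m$ by variables $x_m,y_m:O_m$, and put $O_{m+1}\defeq(x_m=y_m)$.
  By induction, $\Gamma_m$ has one index, and $O_m$ has one index with complex $\FF$.
  The twist $\tau$ of $O_{m+1}$ is the sum of the last two coordinates of the complex of $\Gamma_{m+1}$.

  Let $v$ be the vector of that complex whose last coordinate is $1$ and whose other coordinates are $0$.
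  Then $dv=0$ and $\tau v=1$.
  But any linear map $t$ into $\FF$ satisfies $(\partial t)v=dtv+tdv=0$.
  So $O_{m+1}$ has no term.

  A closed proof that $O$ is an $n$-type would give a term of $O_{n+2}$ over $\Gamma_{n+2}$, so there is none.
  Now every index of a closed type gives a closed term, with the zero linear map.
  Hence the type stating that $O$ is an $n$-type has no indices.
  Its negation then has the empty family as an index, and so has a closed term.
\end{proof}

\subsection{Summary of the Semantics}
\label{sec:summary}

The empty type has no closed term in the model, as it has no indices.
Combining Section~\ref{sec:formers} with Propositions~\ref{prop:ex} and~\ref{prop:notset}, we obtain the following.

\begin{theorem}\label{thm:model}
  $\mltt$ with truncation is consistent with $\Ex$, for all universes, together with a type that is not an $n$-type for any numeral $n$.
  In particular, in this theory $\Ex$ implies neither $\UIP$ nor $\Fact$.
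\end{theorem}

The claim about $\Fact$ uses Corollary~\ref{cor:main}.
By Theorem~\ref{thm:ex}, function extensionality fails in the model.

\section{Conclusion}

Our results may be summarised as follows.
\begin{itemize}
\item In $\mltt$ with truncation, the types into which all weakly constant functions factor are exactly the sets.
  So $\Fact$ is equivalent to $\UIP$, which answers the question of Kraus et al.
\item With function extensionality and joins, the types into which all $(n+1)$-constant functions factor are exactly the $n$-types.
\item The weaker principle $\Ex$ is equivalent to $\UIP$ under function extensionality, and is strictly weaker without it.
\end{itemize}

\paragraph{Further work.}
We do not know whether Theorem~\ref{thm:higher} has a version without function extensionality for $n\geq1$.
That theorem also shows that if $\Ex_k(Y)$ holds for all $Y$ then all types are $k$-types.
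Theorem~\ref{thm:ex} improves this bound by one when $k=1$, and it is natural to ask for the same improvement for larger $k$.

We have measured coherence by join powers, whereas Kraus~\cite{Kraus} uses semi-simplicial diagrams; we have not carried out a formal comparison.
The proofs in this paper have not been machine-checked.

\paragraph{Related work.}
The closest earlier result is that of Shulman~\cite{Shulman}.
Corollary~\ref{cor:main} replaces his use of univalence by any non-trivial loop, and locates the failure of factorisation in the very type that carries the loop.
The implication from (1) to (2) in Theorem~\ref{thm:higher} is the analogue for joins of a theorem of Kraus~\cite{Kraus}; our contribution is the converse.

That a total majority operation forces homotopy groups to vanish is known from Taylor's work on varieties of topological algebras~\cite{Taylor}.
Type-theoretic results of this kind for total operations, which we recall as being due to Opr\v{s}al for majority operations and to W\"arn for semilattices, appear in the TypeTopology library~\cite{TypeTopology}.
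The calculation in Lemma~\ref{lem:majority} is that known argument, adapted to partial operations.
What is new is that factorisation of weakly constant functions produces such an operation.

Our model combines two known ideas.
Identity types have been interpreted in chain complexes by Warren~\cite{Warren} and by van den Berg and Garner~\cite{BergGarner}.
Function spaces whose indices store a linear map occur in the cartesian closed categories of families used by V\'ak\'ar and Smeding~\cite{CHAD}, and resemble those of von Glehn's polynomial models~\cite{vonGlehn}.
The latter also refute function extensionality, and were recently used by Cavallo and H\"ofer~\cite{CavalloHofer} to separate it from a variant of univalence.

\begin{thebibliography}{99}

\bibitem{BergGarner}
Benno van den Berg and Richard Garner.
\newblock Topological and simplicial models of identity types.
\newblock {\em ACM Trans. Comput. Log.}, 13(1), 2012.

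\bibitem{CavalloHofer}
Evan Cavallo and Jonas H\"ofer.
\newblock Univalence without function extensionality.
\newblock arXiv:2605.00812, 2026.

\bibitem{Dybjer}
Peter Dybjer.
\newblock Internal type theory.
\newblock In {\em TYPES '95}, pages 120--134, 1996.

\bibitem{TypeTopology}
Mart\'in Escard\'o and contributors.
\newblock TypeTopology.
\newblock Agda library, \url{https://github.com/martinescardo/TypeTopology}.

\bibitem{vonGlehn}
Tamara von Glehn.
\newblock {\em Polynomials and models of type theory}.
\newblock PhD thesis, University of Cambridge, 2015.

\bibitem{Hedberg}
Michael Hedberg.
\newblock A coherence theorem for Martin-L\"of's type theory.
\newblock {\em J. Funct. Programming}, 8(4):413--436, 1998.

\bibitem{deJong}
Tom de Jong, Nicolai Kraus, Aref Mohammadzadeh, and Fredrik Nordvall Forsberg.
\newblock Generalized decidability via Brouwer trees.
\newblock arXiv:2602.10844, 2026.

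\bibitem{Kraus}
Nicolai Kraus.
\newblock The general universal property of the propositional truncation.
\newblock In {\em TYPES 2014}, volume 39 of {\em LIPIcs}, 2015.

\bibitem{KECA:TLCA}
Nicolai Kraus, Mart\'in Escard\'o, Thierry Coquand, and Thorsten Altenkirch.
\newblock Generalizations of Hedberg's theorem.
\newblock In {\em TLCA}, 2013.

\bibitem{KECA}
Nicolai Kraus, Mart\'in Escard\'o, Thierry Coquand, and Thorsten Altenkirch.
\newblock Notions of anonymous existence in Martin-L\"of type theory.
\newblock {\em Logical Methods in Computer Science}, 13(1), 2017.

\bibitem{Rijke}
Egbert Rijke.
\newblock The join construction.
\newblock arXiv:1701.07538, 2017.

\bibitem{Shulman}
Michael Shulman.
\newblock Not every weakly constant function is conditionally constant.
\newblock Homotopy Type Theory blog, 2015.

\bibitem{Taylor}
Walter Taylor.
\newblock Varieties obeying homotopy laws.
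\newblock {\em Canadian Journal of Mathematics}, 29(3):498--527, 1977.

\bibitem{hottbook}
The Univalent Foundations Program.
\newblock {\em Homotopy Type Theory: Univalent Foundations of Mathematics}.
\newblock Institute for Advanced Study, 2013.

\bibitem{CHAD}
Matthijs V\'ak\'ar and Tom Smeding.
\newblock CHAD: Combinatory homomorphic automatic differentiation.
\newblock {\em ACM Trans. Program. Lang. Syst.}, 44(3), 2022.

\bibitem{Warren}
Michael Warren.
\newblock {\em Homotopy theoretic aspects of constructive type theory}.
\newblock PhD thesis, Carnegie Mellon University, 2008.

\end{thebibliography}

\end{document}
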